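\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\ML}{ML}
\DeclareMathOperator{\rk}{rk}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\St}{\widetilde{\mathcal{S}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Root systems and the bottom of the Lonely Runner spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The maximum loneliness of a subtorus of $(\R/\Z)^n$ is the largest $\mu$ such that some point of the subtorus has every coordinate at distance at least $\mu$ from $0$. The subtori of dimension at least $2$ with maximum loneliness at most $1/n$ carry all of the infinite families at the bottom of the $n$-th Lonely Runner spectrum. They had been determined only for $n\le 8$. We classify them for every $n$, without assuming the Lonely Runner Conjecture: such a subtorus either has a $1$-dimensional coordinate projection with the same maximum loneliness, or is given by the positive roots of $A_2$, $B_2$ or $G_2$. The last two account for the infinite families of counterexamples to Kravitz's Loneliness Spectrum Conjecture with four and six speeds. For every other $n\ge5$, that conjecture reduces, up to finitely many exceptions, to a question about $n-1$ speeds.
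\end{abstract}

\maketitle

\section{Introduction}

\subsection{Lonely runners}
Write $\T:=\R/\Z$, and let $\|x\|$ be the distance from $x$ to the nearest integer. The \emph{maximum loneliness} of nonzero real speeds $v_1,\dots,v_n$ is
$$\ML(v_1,\dots,v_n):=\sup_{t\in\R}\min_{1\le i\le n}\|tv_i\|.$$
The Lonely Runner Conjecture of Wills \cite{wills} and Cusick \cite{cusick} says that this quantity is never smaller than $1/(n+1)$. It is enough to treat integer speeds \cite{BHK}. The conjecture is known for up to six speeds (see \cite{BS}), and recent computer-assisted work \cite{rosenfeld,trak,ST,allikvere} has reached fourteen. A tuple of positive integers is \emph{primitive} if its entries have greatest common divisor $1$. An $n$-tuple is \emph{tight} if its maximum loneliness equals $1/(n+1)$, and \emph{near-tight} if its maximum loneliness is less than $1/n$.

\subsection{The bottom of the spectrum}
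Let $\St(n)$ be the set of values of $\ML$ on $n$-tuples of positive integers. Kravitz \cite{kravitz} showed that $\ML(1,\dots,n-1,ns)=s/(ns+1)$, and he proposed the following strengthening of the Lonely Runner Conjecture.

\begin{conjecture}[Loneliness Spectrum Conjecture \cite{kravitz}]\label{conj:spectrum}
For $n\ge2$, the elements of $\St(n)$ below $1/n$ are exactly the numbers $s/(ns+1)$ with $s\in\mathbb N$.
\end{conjecture}

What has been learned since depends on $n$ in a puzzling way. The conjecture is true for $n\le 3$ \cite{kravitz}. It has infinitely many exceptional values for $n=4$, as Fan and Sun \cite{FS} discovered, and also for $n=6$ \cite{JK}. Yet it has at most finitely many for $n=5$ \cite{cordella} and for $n=7$ \cite{YGKB}. Likewise, the number of primitive near-tight tuples with speeds at most $H$ grows quadratically in $H$ for $n=4,6$ and linearly for $n=5,7$ \cite{YGKB}. The purpose of this paper is to explain these facts and to determine what happens for all larger $n$.

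\subsection{Critical subtori}
Giri and Kravitz \cite{GK} showed that infinite families of speeds are governed by subtori of higher dimension. A $k$-dimensional subtorus of $\T^n$ has the form
\begin{equation}\label{eq:param}
U=\{(\ip{v_1}{t},\dots,\ip{v_n}{t}) \bmod \Z^n: t\in\R^k\}
\end{equation}
for vectors $v_1,\dots,v_n\in\Z^k$ spanning $\R^k$. It is \emph{proper} if every $v_i$ is nonzero, and then we set
$$\ML(U):=\max_{t\in\R^k}\min_{1\le i\le n}\|\ip{v_i}{t}\|.$$
(This is $1/2-D(U)$ in the notation of \cite{GK}.) A tuple $W$ of integer speeds corresponds to a $1$-dimensional subtorus $T_W$. For a nonempty $I\subseteq[n]$, let $U_I$ be the projection of $U$ onto the coordinates in $I$. Its dimension is the rank $\rk I$ of the vectors $v_i$ with $i\in I$, and $\ML(U_I)\ge\ML(U)$.

Call a proper subtorus $U\subseteq\T^n$ \emph{critical} if $\dim U\ge2$ and $\ML(U)\le1/n$. It follows from \cite{GK} that all but finitely many primitive near-tight $n$-tuples lie on critical subtori. The critical subtori were determined by Jain and Kravitz \cite{JK} for $n=4$, by Cordella \cite{cordella} for $n=5,6$, and by Yi, Gill, Kim and Bu \cite{YGKB} for $n=7,8$. These classifications treat one value of $n$ at a time. They start from the complete list of tight $(n-1)$-tuples, and the larger cases rely on computer calculations.

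\subsection{Main results}
Listing the positive roots of the three irreducible reduced root systems of rank $2$ gives the subtori
\begin{align*}
U(A_2)&:=\{(x,\ y,\ x+y)\}\subseteq\T^3,\\
U(B_2)&:=\{(x,\ y,\ x+y,\ x+2y)\}\subseteq\T^4,\\
U(G_2)&:=\{(x,\ y,\ x+y,\ 2x+y,\ 3x+y,\ 3x+2y)\}\subseteq\T^6,
\end{align*}
where $x,y$ range over $\T$. A \emph{root torus} is the image of one of these under a signed permutation of the coordinates. A root torus in $\T^n$ has maximum loneliness exactly $1/n$. The tori $U(B_2)$ and $U(G_2)$ appear in coordinates in \cite{JK}, where they produce the exceptional families for four and six speeds. Our main theorem says that there is nothing else of this kind.

\begin{theorem}\label{thm:main}
Let $n\ge2$, and let $U\subseteq\T^n$ be a proper subtorus with $\dim U\ge2$ and $\ML(U)\le1/n$. Then either $U$ is a root torus, or there is a set $I\subsetneq[n]$ with $\dim U_I=1$ and $\ML(U_I)=\ML(U)$.
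\end{theorem}

No case of the Lonely Runner Conjecture is used in the proof. Applied to the closure of the orbit of a vector of real speeds, the theorem shows that whenever $\ML(v_1,\dots,v_n)<1/n$, a single class of mutually commensurable speeds already has the same maximum loneliness. For instance, since $m$ speeds always have maximum loneliness at least $1/(2m)$, the Lonely Runner Conjecture holds for any $n$ real speeds of which at most $(n+1)/2$ are mutually commensurable.

If the conjecture is available for one speed fewer, as it is when $n\le15$, then the classification takes the following form.

\begin{corollary}\label{cor:critical}
Let $n\ge3$, and assume the Lonely Runner Conjecture for $n-1$ speeds. Up to signed permutations of the coordinates, the critical subtori of $\T^n$ are the products $T_W\times\T$, with $W$ a tight $(n-1)$-tuple, together with $U(A_2)$, $U(B_2)$, $U(G_2)$ when $n=3,4,6$, respectively.
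\end{corollary}

We now return to the spectrum. Say that a primitive tight $(n-1)$-tuple is \emph{regular} if none of its speeds is divisible by $n$, and $1$ is one of its speeds and the only one congruent to $1$ modulo $n$. The tuple $(1,\dots,n-1)$ is regular. So are its Goddyn--Wong modifications \cite{GW} and all primitive tight tuples with at most seven speeds (see Section~\ref{sec:remarks}).

\begin{theorem}\label{thm:spectrum}
Let $n\ge2$.
\begin{enumerate}
\item[(a)] With finitely many exceptions, every primitive near-tight $n$-tuple either lies on a root torus or contains $n-1$ speeds with maximum loneliness at most $1/n$.
\item[(b)] Suppose that $n=5$ or $n\ge7$, and that the Lonely Runner Conjecture holds for $n-1$ speeds. With finitely many exceptions, every primitive near-tight $n$-tuple is obtained by adding one speed to one of the finitely many primitive tight $(n-1)$-tuples. The number of primitive near-tight $n$-tuples with speeds at most $H$ is $c_nH+O_n(1)$ for some $c_n>0$.
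\item[(c)] Suppose in addition that every primitive tight $(n-1)$-tuple is regular. Then $\St(n)\cap(0,1/n)$ consists of the numbers $s/(ns+1)$ and finitely many others.
\end{enumerate}
\end{theorem}

Even without regularity, Lemma~\ref{lem:fast} below gives the maximum loneliness of all but finitely many of the tuples in (b). We stress that the theorem describes only the infinite part of the bottom of the spectrum. We do not determine the finitely many exceptions, and we do not prove the Lonely Runner Conjecture.

\subsection{Reducing the dimension}
The first step toward Theorem~\ref{thm:main} works in all dimensions. It says that a small maximum loneliness is always caused by a projection of small dimension.

\begin{theorem}\label{thm:dimension}
For every proper subtorus $U\subseteq\T^n$ there is a nonempty set $I\subseteq[n]$ with
$$\ML(U_I)=\ML(U)\quad\text{and}\quad \dim U_I\le 2|I|\cdot\ML(U).$$
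\end{theorem}

Let $\St_k(n)$ be the set of values of $\ML$ on the $k$-dimensional proper subtori of $\T^n$. Giri and Kravitz \cite[Problem 1.6]{GK} asked whether this set depends only on the codimension $n-k$. The answer is yes on an initial interval, and for fixed codimension this interval exhausts $(0,1/2)$ as the dimension grows.

\begin{corollary}\label{cor:stable}
For integers $c\ge0$ and $k\ge j\ge1$, the sets $\St_k(k+c)$ and $\St_j(j+c)$ have the same elements below $\frac{j+1}{2(c+j+1)}$.
\end{corollary}

\subsection{Organization of the paper}
Section~\ref{sec:similar} describes the origins of our method. Section~\ref{sec:squares} produces lonely points by least squares, and Section~\ref{sec:dimension} deduces Theorem~\ref{thm:dimension}. The next two sections treat the extremal case in the plane. In Section~\ref{sec:arrangement} we show that the least-squares minimizers are related by reflections and occupy every cell of a line arrangement. In Section~\ref{sec:origin} we examine the cells at the origin and find the three root systems. Section~\ref{sec:assembling} completes the proofs, and Section~\ref{sec:remarks} contains remarks and questions.

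\section{Relation to similar problems}\label{sec:similar}

A lower bound for $\ML(U)$ says that certain periodic families of slabs fail to cover $\R^k$, so it is a statement of the same type as the plank theorems of Bang \cite{bang} and Ball \cite{ball}. Bang's lemma optimizes a quadratic form over sign vectors and then changes one sign at a time. Lemma~\ref{lem:flip} is the same idea with integers in place of signs. The weights that make it efficient come from the radial isotropic position of Barthe \cite{barthe} and Forster \cite{forster}, and our variational constructions of them are standard. The resulting threshold $k/(2n)$ already occurs in Schoenberg's extremal problem for $k$-dimensional billiard motions in a cube \cite{schoenberg}. Its finite-field counterpart is Jamison's theorem \cite{jamison} that $k(q-1)$ hyperplanes are needed to cover all but one point of $\mathbb F_q^k$.

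The heart of the present paper is the case of equality in dimension $2$. There we meet centrally symmetric polygons inscribed in circles. Manecke and Sanyal \cite{MS} have studied the connection between inscribed zonotopes and reflection groups, although we do not use their results.

\section{Lonely points from least squares}\label{sec:squares}

Let $v_1,\dots,v_n\in\Z^k$ be nonzero vectors spanning $\R^k$, and fix shifts $\theta_i\in\R$ and weights $c_i>0$. Put
$$S:=\sum_i c_iv_iv_i^{\top}\quad\text{and}\quad h_i:=c_iv_i^{\top}S^{-1}v_i,$$
so that $\sum_ih_i=k$. For $m\in\Z^n$, the quadratic function
$$Q_m(t):=\sum_ic_i\left(\ip{v_i}{t}-\theta_i-m_i-\tfrac12\right)^2$$
has a unique minimizer $t_m$, and we set $q_m:=Q_m(t_m)$. Call $m$ \emph{optimal} if it minimizes $q_m$ over $\Z^n$. Optimal vectors exist because $\min_mQ_m(t)$ is a continuous $\Z^k$-periodic function of $t$.

\begin{lemma}\label{lem:flip}
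Let $m$ be optimal, and put $y_i:=\ip{v_i}{t_m}-\theta_i-m_i$. Then $h_i/2\le y_i\le1-h_i/2$ for every $i$. If $y_i=h_i/2$, then $m-e_i$ is optimal and $t_{m-e_i}=t_m-c_iS^{-1}v_i$. If $y_i=1-h_i/2$, then $m+e_i$ is optimal and $t_{m+e_i}=t_m+c_iS^{-1}v_i$.
\end{lemma}

\begin{proof}
We have $Q_{m-e_i}(t)=Q_m(t)+2c_i(\ip{v_i}{t}-\theta_i-m_i)$, and hence
$$Q_{m-e_i}(t_m+z)=q_m+z^{\top}Sz+2c_iy_i+2c_i\ip{v_i}{z}.$$
The right-hand side is smallest at $z=-c_iS^{-1}v_i$, so $q_{m-e_i}=q_m+c_i(2y_i-h_i)$. In the same way, $t_{m+e_i}=t_m+c_iS^{-1}v_i$ and $q_{m+e_i}=q_m+c_i(2(1-y_i)-h_i)$. Both values are at least $q_m$.
\end{proof}

A suitable choice of the weights turns this into a criterion for slabs not to cover.

\begin{proposition}\label{prop:sparse}
Let $v_1,\dots,v_n\in\Z^k$, let $\theta_1,\dots,\theta_n\in\R$, and let $w_1,\dots,w_n>0$ satisfy
$$\sum_{i\in J}w_i<\rk J\quad\text{for every nonempty }J\subseteq[n].$$
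Then there is some $t\in\R^k$ with $\|\ip{v_i}{t}-\theta_i\|>w_i/2$ for all $i$.
\end{proposition}

\begin{proof}
The $v_i$ are nonzero, and after passing to the lattice that they generate we may assume that they span $\R^k$. Write $c_i=e^{x_i}$, and consider
$$\Phi(x):=\log\det(\mathrm{Id}+S)-\sum_iw_ix_i.$$
By the Cauchy--Binet formula and the integrality of the $v_i$, we have $\det(\mathrm{Id}+S)\ge\prod_{i\in B}c_i$ for every linearly independent set $B$. Choose $B$ greedily from the indices with $x_i>0$, in decreasing order of $x_i$. With $J_s:=\{i:x_i>s\}$, this choice gives $\sum_{i\in B}x_i=\int_0^\infty\rk J_s\,ds$. Therefore
$$\Phi(x)\ge\int_0^\infty\Bigl(\rk J_s-\sum_{i\in J_s}w_i\Bigr)ds+\sum_iw_i\max(-x_i,0).$$
The integrand is bounded below by a positive constant whenever $J_s\ne\emptyset$. So $\Phi(x)\to\infty$ as $|x|\to\infty$, and $\Phi$ has a minimum. At the minimum,
$$w_i=c_iv_i^{\top}(\mathrm{Id}+S)^{-1}v_i<h_i$$
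for every $i$. Now take $t=t_m$ for an optimal $m$, and apply Lemma~\ref{lem:flip}.
\end{proof}

\section{Passing to a projection of small dimension}\label{sec:dimension}

\begin{proof}[Proof of Theorem~\ref{thm:dimension}]
Write $U$ as in \eqref{eq:param}, and fix $\delta>\ML(U)$. Among the sets $I\subseteq[n]$ that maximize $2\delta|I|-\rk I$, choose one of largest size. Comparison with the empty set gives $\rk I\le2\delta|I|$. Comparison with $I\cup J$ gives
\begin{equation}\label{eq:contract}
2\delta|J|<\rk(I\cup J)-\rk I\quad\text{for every nonempty }J\subseteq[n]\setminus I.
\end{equation}
Let $L\subseteq\R^k$ be the rational subspace annihilated by the $v_i$ with $i\in I$. In a basis of $L\cap\Z^k$, the restrictions to $L$ of the other $v_j$ are integer vectors, and the right-hand side of \eqref{eq:contract} is their rank function. By Proposition~\ref{prop:sparse}, for every $t\in\R^k$ there is some $z\in L$ with $\|\ip{v_j}{t+z}\|>\delta$ for all $j\notin I$.

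Since $\delta>\ML(U)$, the set $I$ is nonempty. Taking $t$ to be a point at which $\ML(U_I)$ is attained, we get $\ML(U)\ge\min(\ML(U_I),\delta)$. Hence $\ML(U_I)=\ML(U)$. Finally, let $\delta$ decrease to $\ML(U)$ along a sequence for which $I$ is constant.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stable}]
Taking products with $\T^{k-j}$ shows that $\St_j(j+c)\subseteq\St_k(k+c)$. Conversely, let $U\subseteq\T^{k+c}$ be a $k$-dimensional proper subtorus with $\ML(U)<\frac{j+1}{2(c+j+1)}$. Take $I$ from Theorem~\ref{thm:dimension}, and put $r:=\dim U_I$. Deleting a coordinate lowers the dimension by at most $1$, so $|I|\le r+c$. Thus $\ML(U)\ge\frac{r}{2(r+c)}$, which forces $r\le j$. Repeat coordinates of $U_I$ until there are $r+c$ of them, and take the product with $\T^{j-r}$. The result is a $j$-dimensional proper subtorus of $\T^{j+c}$ with maximum loneliness $\ML(U)$.
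\end{proof}

\section{Geometry of the extremal arrangement}\label{sec:arrangement}

In this section and the next, $U\subseteq\T^n$ is a $2$-dimensional proper subtorus, given by $v_1,\dots,v_n\in\Z^2$, such that
\begin{equation}\label{eq:standing}
\ML(U)=\delta:=1/n,\qquad \ML(U_I)>\delta\ \text{ whenever }\dim U_I=1.
\end{equation}
These conditions force $n\ge3$. Our goal is to show that $U$ is a root torus.

\begin{lemma}\label{lem:nonparallel}
No two of the vectors $v_i$ are parallel.
\end{lemma}

\begin{proof}
For each parallel class $I$, write $v_i=a_iu_I$ with $u_I\in\Z^2$ primitive, and let
$$A_I:=\{x\in\T:\|a_ix\|\le\delta\text{ for some }i\in I\}.$$
By \eqref{eq:standing}, the set $A_I$ is a finite union of disjoint closed arcs of total length less than $1$. This length is also at most $2\delta|I|$. The last inequality is strict if $|I|\ge2$, since the sets in the union overlap around $0$. So if some class has two members, then the arcs of all of the classes have total length less than $2$.

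In that case we apply Proposition~\ref{prop:sparse} with one index for each arc of each $A_I$, taking $u_I$ as the vector, the center of the arc as the shift, and its length as $w$. We obtain a point $t$ with $\ip{u_I}{t}\notin A_I$ for every $I$. Then $\ML(U)>\delta$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:isotropic}
There are weights $c_i>0$ for which $h_i=2\delta$ for all $i$.
\end{lemma}

\begin{proof}
We minimize $\det S=\sum_{i<j}c_ic_j\det(v_i,v_j)^2$ subject to $\prod_ic_i=1$. By Lemma~\ref{lem:nonparallel}, $\det S$ is at least the product of the two largest weights, which is at least $(\max_ic_i)^{(n-2)/(n-1)}$. So a minimum exists. At the minimum, the numbers $h_i=c_i\,\partial\log\det S/\partial c_i$ are all equal, and their sum is $2$.
\end{proof}

Fix these weights, and take all of the shifts to be $0$. Replace $v_i$ with $S^{-1/2}v_i$ and $t$ with $S^{1/2}t$. This replaces $\Z^2$ with another lattice $\Lambda$ and makes $S$ the identity. Then $c_i=2\delta/|v_i|^2$, and
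\begin{equation}\label{eq:isotropic}
\sum_i\frac{v_iv_i^{\top}}{|v_i|^2}=\frac n2\,\mathrm{Id}.
\end{equation}

Let $\mathcal A$ be the $\Lambda$-periodic arrangement of the lines $\{t:\ip{v_i}{t}=\ell\}$ with $\ell\in\Z$. The components of its complement are the \emph{cells}, and the points on two or more lines are the \emph{crossings}. Call $t_m$ a \emph{site} if $m$ is optimal. The set of sites is invariant under $\Lambda$ and under $t\mapsto-t$. Say that the line $\ip{v_i}{\cdot}=\ell$ is \emph{active} at a site $t$ if $|\ip{v_i}{t}-\ell|=\delta$, that is, if its distance from $t$ is $\delta/|v_i|$. Lemma~\ref{lem:flip} now says two things.
\begin{itemize}
\item The site $t_m$ satisfies $m_i+\delta\le\ip{v_i}{t_m}\le m_i+1-\delta$ for all $i$. In particular, it lies in a cell, and no cell contains two sites.
\item The mirror image of a site in an active line is again a site.
\end{itemize}

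A priori the sites could occupy very few cells. The key point is that they occupy all of them.

\begin{proposition}\label{prop:corners}
Let $O$ be a crossing. Every cell with a corner at $O$ contains a site, and the two lines that form the corner are active at this site. The sites in consecutive corners at $O$ are mirror images in the line between them.
\end{proposition}

\begin{proof}
Form a graph $\Gamma$ by joining each site, with a straight segment, to its mirror image in each active line. An edge joins $t_m$ to some $t_{m\pm e_i}$. Along it, every $\ip{v_j}{\cdot}$ with $j\ne i$ stays strictly between $m_j$ and $m_j+1$. So the edge meets $\mathcal A$ only at its midpoint, and the only line through that point is its perpendicular bisector. The rest of the edge lies in the cells of its endpoints. It follows that distinct edges can meet only at a common endpoint. Thus $\Gamma$ is a $\Lambda$-periodic plane graph with finitely many edges modulo $\Lambda$.

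The edges at a site $t$ point toward its active lines. They cannot all point into an open half-plane. Otherwise a small displacement of $t$ would move it away from all of its active lines, and we would have $\ML(U)>\delta$. No two of them point in opposite directions, by Lemma~\ref{lem:nonparallel} and because $\delta<1/2$. Hence all angles between consecutive edges are less than $\pi$.

Let $F$ be a face of $\Gamma$. Since $F$ has no reflex corner, it is convex. We claim that it is bounded. If not, then its boundary contains infinitely many edges. Two of these, together with the side on which $F$ lies, differ by a nonzero $z\in\Lambda$, and then $F+z=F$. The boundary of such a convex set consists of entire lines, which is impossible because the angles of $F$ are less than $\pi$. So $F$ is a convex polygon whose sides are edges of $\Gamma$.

Each side of $F$ is perpendicularly bisected by a line $L$ of $\mathcal A$, say with normal $v_i$. This line leaves $F$ through a second side, which it must also bisect perpendicularly. The two sides are parallel, and both have length $2\delta/|v_i|$. A convex polygon whose sides pair off in this way is centrally symmetric. The symmetry exchanges the midpoints of the two sides, so its center lies on $L$. Every line of $\mathcal A$ that meets $F$ crosses a side, and therefore passes through the center of $F$.

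The crossing $O$ does not lie on $\Gamma$, so it lies in some face $F$ and must be its center. The sides of $F$ are bisected by the rays of $\mathcal A$ issuing from $O$, and one vertex of $F$ lies between any two consecutive rays. No line of $\mathcal A$ separates this vertex from $O$, so it is a site in the cell that has the corresponding corner at $O$. The two sides of $F$ at this vertex give the remaining assertions.
\end{proof}

In particular, the sites around a crossing $O$ are all at the same distance $R$ from $O$. For a line $L$ through $O$ with normal $v_i$, let $\alpha_O(L)\in(0,\pi/2)$ be the angle at $O$ between $L$ and the site in any of the corners that $L$ bounds. Then
\begin{equation}\label{eq:alpha}
\sin\alpha_O(L)=\frac{\delta}{R|v_i|}\qquad\text{and}\qquad\sum_{L\ni O}\alpha_O(L)=\frac\pi2.
\end{equation}
The corner between consecutive lines $L,L'$ has angle $\alpha_O(L)+\alpha_O(L')\le\pi/2$. So every cell is a triangle or a rectangle. A rectangle would have two parallel lines active at its site, which we have excluded. We have proved the following.

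\begin{lemma}\label{lem:triangles}
Every cell is a triangle with no obtuse angle, and it contains a site at which all three of its sides are active.
\end{lemma}

\section{The cells around the origin}\label{sec:origin}

Put $V:=\{\pm v_1,\dots,\pm v_n\}$. Exactly $n$ lines of $\mathcal A$ pass through the origin. They form $2n$ \emph{rays}, and between consecutive rays there is a triangular cell. The side of such a triangle opposite the origin is its \emph{base}. The base lies on a line $\ip{w}{\cdot}=1$ with $w\in V$, and we call $w$ the \emph{base vector}. The site $t$ of the triangle satisfies $\ip wt=1-\delta$.

\begin{lemma}\label{lem:mirror}
The base vectors of two adjacent triangles are mirror images in their common ray.
\end{lemma}

\begin{proof}
Let $w,w'$ be the base vectors and $t,t'$ the sites, and let $P$ be the first crossing on the common ray after the origin. Both triangles have a vertex at $P$, so
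$$\ip wP=\ip{w'}P=1\quad\text{and}\quad\ip wt=\ip{w'}{t'}=1-\delta.$$
The reflection in the ray fixes $P$ and sends $t$ to $t'$. Since $P$ and $t$ are linearly independent, it sends $w$ to $w'$.
\end{proof}

All base vectors therefore have the same length. Rescale $V$, and rescale the plane inversely, so that this length is $1$. The $2n$ triangles fill the convex polygon $\{t:\ip vt\le1\text{ for all }v\in V\}$, whose sides are now at distance $1$ from the origin. This polygon contains the unit disc, so $|v|\le1$ for every $v\in V$.

We attach two numbers to each ray. Take an adjacent triangle, with base vector $w$, and let $P$ be its vertex on the ray. The point $w$ is the foot of the altitude from the origin, and by Lemma~\ref{lem:triangles} it lies on the base. Use orthonormal coordinates in which $w=(0,1)$ and $P$ is the right-hand endpoint of the base. Define $\gamma\in[0,\pi/2)$ and $\sigma\in\R$ by writing
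$$P=(\tan\gamma,1)\quad\text{and}\quad t=(\sigma,1-\delta),$$
where $t$ is the site of the triangle. By Lemma~\ref{lem:mirror}, both adjacent triangles give the same $\gamma$ and $\sigma$. A triangle whose rays have parameters $(\gamma,\sigma)$ and $(\gamma',\sigma')$ has angle $\gamma+\gamma'$ at the origin, and $\sigma'=-\sigma$. So $\sigma_0:=|\sigma|$ is the same for all rays. Call a ray \emph{flat} if $\gamma=0$ and \emph{bent} otherwise. A flat ray points along a base vector.

\begin{lemma}\label{lem:rays}
Consider a ray with normal $a\in V$ and parameters $(\gamma,\sigma)$.
\begin{enumerate}
\item[(i)] If the ray is flat, then $\sigma=-\delta/|a|\le-\delta$.
\item[(ii)] If the ray is bent, then $\tan\gamma\ge\sigma+\delta\cot\gamma$.
\item[(iii)] If the ray is bent and $|a|=1$, then $\gamma\ge\pi/6$.
\item[(iv)] A triangle between two bent rays has angle at least $2\arctan\sqrt\delta$ at the origin, with equality only if $\gamma=\gamma'$.
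\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because the site is at distance $\delta/|a|$ from the ray.

Suppose that the ray is bent. Three distinct lines pass through $P$, namely the line of the ray and the two bases. The bases have normals of equal length, so by \eqref{eq:alpha} they have the same value $\alpha$ of $\alpha_P$. Let $\beta$ be the value of $\alpha_P$ for the line of the ray. The angle of the triangle at $P$ is $\alpha+\beta=\pi/2-\gamma$, while \eqref{eq:alpha} gives $2\alpha+\beta\le\pi/2$. Hence $\alpha\le\gamma$. Our coordinates show that $\tan\gamma-\sigma=\delta\cot\alpha$, and (ii) follows. If $|a|=1$, then $\beta=\alpha$. Thus $\pi/2-\gamma=2\alpha\le2\gamma$, which is (iii).

For (iv), adding the inequalities (ii) for the two rays gives $\tan\gamma+\tan\gamma'\ge\delta(\cot\gamma+\cot\gamma')$, that is, $\tan\gamma\tan\gamma'\ge\delta$. Therefore
\[\cos(\gamma+\gamma')=\cos(\gamma-\gamma')\,\frac{1-\tan\gamma\tan\gamma'}{1+\tan\gamma\tan\gamma'}\le\cos(\gamma-\gamma')\,\frac{1-\delta}{1+\delta},\]
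and $(1-\delta)/(1+\delta)=\cos(2\arctan\sqrt\delta)$.
\end{proof}

These inequalities keep the angles at the origin above a multiple of $n^{-1/2}$, whereas the average angle is $\pi/n$. This leaves very little room.

\begin{proposition}\label{prop:roots}
The set $V$ is a root system of type $A_2$, $B_2$ or $G_2$.
\end{proposition}

\begin{proof}
Suppose first that every ray is bent. Then (iv) gives $2\arctan(n^{-1/2})\le\pi/n$. Since $\arctan x>\pi x/4$ for $0<x<1$, this fails for $n\ge4$. So $n=3$, equality holds for every triangle, and $\gamma=\pi/6$ for every ray. The base vectors are six unit vectors at consecutive angles $\pi/3$, and $V$ has type $A_2$.

From now on, suppose that some ray is flat. Then $\sigma_0\ge\delta$ by (i). The rays alternate between \emph{near} rays, with $\sigma=\sigma_0$, and \emph{far} rays, with $\sigma=-\sigma_0$. Opposite rays are of the same kind, so $n$ is even. Flat rays are far. Thus every near ray is bent, and by (ii) it satisfies
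\begin{equation}\label{eq:near}
\tan\gamma\ge\frac{\delta+\sqrt{\delta^2+4\delta}}2>\frac{\sqrt n+1/2}{n}.
\end{equation}
Every triangle is adjacent to a near ray, so $n\tan(\pi/n)>\sqrt n+1/2$. For $n\ge8$, the left-hand side is at most $8\tan(\pi/8)<3.32$ and the right-hand side exceeds $3.32$. Hence $n=4$ or $n=6$.

\smallskip\noindent\emph{The case $n=4$.}
By \eqref{eq:near}, near rays have $\tan\gamma\ge(1+\sqrt{17})/8$, so $\gamma>\pi/6$. If the four lines through the origin have arguments $\varphi_j$, then \eqref{eq:isotropic} says that $\sum_je^{2i\varphi_j}=0$. Four unit complex numbers with sum zero form two opposite pairs, so the lines form two perpendicular pairs. Perpendicular rays are two steps apart, and hence are of the same kind.

Let a flat ray point along the unit vector $w\in V$. A perpendicular ray is far and has normal $w$. Let $\gamma'$ be its parameter, and let $\gamma$ be the parameter of the near ray in between, so that $2\gamma+\gamma'=\pi/2$. Then $\gamma'<\pi/6$, and (iii) shows that the perpendicular ray is flat as well. It therefore points along a unit vector $w'\in V$ orthogonal to $w$. Now all near rays have $\gamma=\pi/4$, and $\sigma_0=1/4$ by (i). The distance from a site to its near ray is $(1-\delta-\sigma_0)/\sqrt2=1/(2\sqrt2)$, so the normals of the near rays have length $1/\sqrt2$. Thus $V=\{\pm w,\pm w',(\pm w\pm w')/2\}$, which has type $B_2$.

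\smallskip\noindent\emph{The case $n=6$.}
By \eqref{eq:near}, near rays have $\gamma\ge\arctan(1/2)>26^\circ$. If some far ray were bent, then by (iv) its two triangles would have angles at least $2\arctan(6^{-1/2})>44^\circ$ at the origin. Six consecutive triangles including these two would then have total angle greater than $2\cdot44^\circ+4\cdot26^\circ>180^\circ$, which is impossible. So all far rays are flat, and they point along unit vectors $\pm w_1,\pm w_2,\pm w_3\in V$.

The angles between consecutive far rays are $2\gamma_1,2\gamma_2,2\gamma_3$, where the $\gamma_j$ are the parameters of the near rays. They sum to $180^\circ$ and each exceeds $52^\circ$, so none is a right angle. Hence no $w_j$ is normal to a far ray, and $w_1,w_2,w_3$ must be the normals of the three near lines. By (iii), every $\gamma_j$ is at least $\pi/6$, so all are equal to $\pi/6$. The distance from a site to its near ray is $\delta=1/6$, so
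$$\tfrac56\sin\tfrac\pi6-\sigma_0\cos\tfrac\pi6=\tfrac16.$$
This gives $\sigma_0=1/(2\sqrt3)$, and by (i) the normals of the far rays have length $1/\sqrt3$. Thus $V$ consists of six unit vectors at consecutive angles $\pi/3$ and six vectors of length $1/\sqrt3$ perpendicular to them. This is type $G_2$.
\end{proof}

\section{Assembling the proofs}\label{sec:assembling}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that no $1$-dimensional projection $U_I$ has $\ML(U_I)=\ML(U)$. The set $I$ from Theorem~\ref{thm:dimension} then satisfies
$$2\le\dim U_I\le2|I|\cdot\ML(U)\le2.$$
So $I=[n]$, $\dim U=2$ and $\ML(U)=1/n$, and \eqref{eq:standing} holds. By Proposition~\ref{prop:roots}, an invertible linear map sends $\pm v_1,\dots,\pm v_n$ to a root system of type $A_2$, $B_2$ or $G_2$. Such a map does not change the subtorus \eqref{eq:param}, so $U$ is a root torus.
\end{proof}

We also verify the classical fact that a root torus in $\T^n$ has maximum loneliness $1/n$. Write the highest root as $m_1x+m_2y$, and note that $1+m_1+m_2=n$ in all three cases. The smallest distance of a coordinate from $\Z$ is invariant under the affine Weyl group. So we may assume that $x$, $y$ and $1-m_1x-m_2y$ are nonnegative. The average of these three numbers with weights $m_1,m_2,1$ is $1/n$, which gives the upper bound. It is attained at $x=y=1/n$.

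For a tuple $W$ of positive integers, let $E(W)\subseteq\T$ be the set of times at which $\ML(W)$ is attained. The function $\min_{v\in W}\|vt\|$ is piecewise linear, with nonzero slopes and rational breakpoints, so $E(W)$ is a finite set of rationals. Adding a common denominator of these times to $W$ strictly lowers the maximum loneliness. Consequently:
\begin{equation}\label{eq:fewer}
\parbox{0.8\textwidth}{if the Lonely Runner Conjecture holds for $n-1$ speeds, then every tuple of at most $n-2$ speeds has maximum loneliness greater than $1/n$.}
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:critical}]
The listed subtori are critical. Conversely, let $U$ be critical and not a root torus, and take $I$ from Theorem~\ref{thm:main}. By \eqref{eq:fewer}, we have $|I|=n-1$. So $U_I=T_W$, up to signs, for a tight tuple $W$. Since $\dim U\ge2$, the remaining coordinate is independent of the others.
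\end{proof}

Theorem~\ref{thm:spectrum} needs two more ingredients. The first is the compactness principle of Giri and Kravitz.

\begin{lemma}[{\cite[proof of Lemma 6.1]{GK}}]\label{lem:compact}
Every sequence of distinct $1$-dimensional proper subtori of $\T^n$ has a subsequence $T_1,T_2,\dots$ that lies in a single proper subtorus $U$ of dimension at least $2$ and becomes dense in $U$. In particular, $\ML(T_j)\to\ML(U)$.
\end{lemma}

The second is a calculation with one very fast runner, which goes back to Kravitz \cite[Lemma 9.4]{kravitz}. We include a proof of the form that we need. Let $n\ge3$, and let $W$ be a tight $(n-1)$-tuple. At each time $t\in E(W)$, some $v\in W$ has $vt\equiv-1/n\pmod1$, since otherwise a slightly later time would be lonelier. Let $b_t$ be the largest such $v$.

\begin{lemma}\label{lem:fast}
Let $w$ be a positive integer. The tuple $(W,w)$ is near-tight if and only if, for every $t\in E(W)$, we have $wt\equiv\rho_t\pmod 1$ for some $\rho_t\in(-1/n,1/n)$. In this case each $k_t:=b_t(1-n\rho_t)$ is a positive integer, and for $w$ sufficiently large in terms of $W$ we have
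$$\ML(W,w)=\frac1n-\min_{t\in E(W)}\frac{k_t}{n(w+b_t)}.$$
If $t$ attains this minimum, then $\ML(W,w)=s/(ns+k_t)$ for some $s\in\mathbb N$.
\end{lemma}

\begin{proof}
The first assertion holds because $E(W)$ is the set of times at which every speed of $W$ is at distance at least $1/n$ from $\Z$.

Put $f(x):=\min_{v\in W}\|vx\|$. There is some $\eta_0>0$ such that $f(t+\eta)=1/n-b_t\eta$ for all $t\in E(W)$ and $0\le\eta\le\eta_0$. Outside the $\eta_0$-neighborhood of $E(W)$, the function $f$ is bounded away from $1/n$. The numbers $|\rho_t|$ are also bounded away from $1/n$, uniformly in $w$, because their denominators are bounded.

At time $t+\eta$, the new runner is at position $\rho_t+w\eta$. This meets $1/n-b_t\eta$ at $\eta=(1/n-\rho_t)/(w+b_t)$, and the common value is
$$\mu_t:=\frac1n-\frac{k_t}{n(w+b_t)}.$$
As $w\to\infty$, this $\eta$ tends to $0$ and $\mu_t$ tends to $1/n$. So for large $w$, the maximum of $\min(f(x),\|wx\|)$ on $[t,t+\eta_0]$ is $\mu_t$. The intervals to the left of the points of $E(W)$ are handled by the symmetry $x\mapsto-x$, and the remaining times are less lonely. This proves the formula.

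At the meeting time $x$, we have $wx\equiv\mu_t$ and $b_tx\equiv-\mu_t$ modulo $1$. Hence $(w+b_t)x$ is an integer, and $\mu_t=s/(w+b_t)$ for an integer $s$. It follows that $k_t=w+b_t-ns$ is an integer and that $\mu_t=s/(ns+k_t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectrum}]
(a) Suppose that there are infinitely many exceptions. By Lemma~\ref{lem:compact}, infinitely many of them lie on one critical subtorus $U$, which cannot be a root torus. Take $I$ from Theorem~\ref{thm:main}. Each of these tuples projects onto the $1$-dimensional torus $U_I$, so its speeds indexed by $I$ have maximum loneliness at most $1/n$. Since $|I|\le n-1$, the tuple is not an exception after all.

(b) There are only finitely many primitive tight $(n-1)$-tuples. Otherwise Lemma~\ref{lem:compact} would give a proper subtorus of $\T^{n-1}$ of dimension at least $2$ with maximum loneliness $1/n$. This is not a root torus, since $1/n<1/(n-1)$. So Theorem~\ref{thm:main} would give at most $n-2$ speeds with maximum loneliness $1/n$, contrary to \eqref{eq:fewer}.

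For the values of $n$ in question there are no root tori in $\T^n$. By (a), all but finitely many primitive near-tight tuples are, up to order, of the form $(gW,w)$ with $W$ primitive and tight and $\gcd(g,w)=1$. Fix $t\in E(W)$. At the times $(t+j)/g$ with $j\in\Z$, the speeds in $gW$ are all at distance at least $1/n$ from $\Z$, while the last runner visits an entire coset of $\frac1g\Z/\Z$. If $g\ge2$, then this coset has a point at distance at least $1/4$ from $\Z$, and the tuple is not near-tight. So $g=1$. By Lemma~\ref{lem:fast}, the $w$ for which $(W,w)$ is near-tight form a nonempty union of residue classes modulo a common denominator of $E(W)$. Summing over $W$ gives the count, and $c_n>0$ because $(1,\dots,n-1)$ is tight.

(c) Let $W$ be regular, and let $(W,w)$ be near-tight with $w$ large. No speed of $W$ is divisible by $n$, so $t_0:=-1/n$ belongs to $E(W)$. Regularity gives $b_{t_0}=1$. Since $\rho_{t_0}$ is a multiple of $1/n$, it vanishes, and so $k_{t_0}=1$. For large $w$, a time $t$ with $k_t\ge2$ cannot attain the minimum in Lemma~\ref{lem:fast}. Hence $\ML(W,w)=s/(ns+1)$ for some $s$. By (b), this accounts for all but finitely many primitive near-tight tuples. Every number $s/(ns+1)$ is attained by $(1,\dots,n-1,ns)$ \cite{kravitz}.
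\end{proof}

\section{Remarks and open problems}\label{sec:remarks}

\begin{enumerate}
\item Is every primitive tight tuple regular? Apart from the tuples $(1,\dots,n-1)$, the primitive tight tuples with at most seven speeds are (see \cite{GW,YGKB})
$$(1,3,4,7),\quad(1,3,4,5,9),\quad(1,2,3,4,5,7,12),\quad(1,4,5,6,7,11,13),$$
and all four are regular. The Goddyn--Wong construction replaces a speed $r=n-u$ of $(1,\dots,n-1)$ with $mr$, where $m\ge2$ and $r$ shares a factor with every integer in $[u,mu-1]$. This condition forces $u<r$ and then $mu<r$. So $r\neq1$, and $mr\equiv-mu$ is neither $0$ nor $1$ modulo $n$. These tuples are therefore regular too.

\item Our argument does not bound the exceptions in Theorem~\ref{thm:spectrum}. Assuming the Lonely Runner Conjecture for $n-1$ and $n-2$ speeds, Yi, Gill, Kim and Bu \cite{YGKB} have shown that every primitive near-tight tuple of Euclidean length at least $n(n(n-1))^{2n-4}$ lies on a critical subtorus. Together with Corollary~\ref{cor:critical}, this makes the structural statement in part (b) effective.

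\item The classification in Theorem~\ref{thm:main} is a planar phenomenon. For odd $n\ge3$, the subtorus $x_1+\dots+x_n=0$ has maximum loneliness $(n-1)/(2n)$, and all of its smaller projections are full tori. So Theorem~\ref{thm:dimension} is sharp for it, although it does not come from a root system when $n\ge5$. It would be interesting to find all cases of equality in dimension $3$.

\item Is there a constant $c>0$ such that, for large $n$, every proper subtorus of $\T^n$ with maximum loneliness below $(1+c)/n$ has a $1$-dimensional coordinate projection with the same maximum loneliness? By Theorem~\ref{thm:dimension}, only $2$-dimensional subtori need to be considered. A positive answer would show that $\St_2(n)$ and $\St(n-1)$ agree on $(0,(1+c)/n)$. This would prove the accumulation conjecture of Giri and Kravitz \cite[Conjecture 1.5]{GK} on that interval.
\end{enumerate}

\end{document}
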